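# SHARP THRESHOLDS FOR THE RANGE OF A RANDOM WALK AND THE DISCONNECTION OF DISCRETE CYLINDERS

Claude

*Autonomous unpublished manuscript*

We prove an approximate zero-one law for random interlacements on an arbitrary graph: an increasing event can have a coarse threshold only if a trajectory through some fixed vertex has a large influence on it. We deduce a random walk counterpart of the Friedgut–Kalai theorem. For transitive reversible chains with $t_{\rm rel}\ll t_{\rm hit}$, the first time the range acquires a symmetric increasing property is concentrated as soon as its median is much larger than $t_{\rm hit}/\log(t_{\rm hit}/t_{\rm rel})$. This condition is optimal. As an application we consider cylinders $G\times\mathbb Z$ whose bases have bounded degree and volume growth of exponent larger than one. We show that the time needed to cut such a cylinder along a set of height at most $|G|^{1-\beta}$ has a universal limit law, expressed through Brownian local times.

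**0. Introduction.** Many questions about a random walk ask when its range first acquires an increasing property: when it covers the graph, when it breaks its complement into small pieces, or when it cuts a cylinder in two. This article gives a general reason why such transitions are sharp.

Our starting point is the disconnection time $T_N$ of the cylinder $(\mathbb Z/N\mathbb Z)^d\times\mathbb Z$, $d\ge2$, first studied in [7]. Let $L(v,t)$ be a jointly continuous version of Brownian local time, and set

$$(0.1)\qquad \zeta(u)=\inf\Big\{t\ge0;\ \sup_{v\in\mathbb R}L(v,t)\ge u\Big\},\qquad\text{so that }\zeta(u)\overset{\rm law}{=}u^2\zeta(1).$$

Sznitman [21] bounded the tail of $T_N/N^{2d}$ by that of a multiple of $\zeta(1)$. He asked whether there is convergence in law, and whether the percolation transition of the vacant set of random interlacements [22] is sharp. Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira [9] proved sharpness, and Li, Liu and Wang [15] used it to prove convergence. These works rely heavily on the geometry of $\mathbb Z^{d+1}$. The universality of disconnection times over other bases was investigated in [20], at the level of their rough order of magnitude.

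For product measures, sharp thresholds have an explanation that needs no geometry. By the theorems of Russo [18], Kahn, Kalai and Linial [13] and Talagrand [23], an increasing event with small influences has a sharp threshold. In particular every symmetric event has one; see Friedgut and Kalai [11]. For the range of a walk, the closest general results are Aldous's concentration theorem for cover times [1], its refinement for transitive chains by Hermon [12], and the related variance bounds of [2]. They operate at times much larger than the maximal hitting time. Fragmentation and disconnection occur earlier, when a positive fraction of the vertices is still vacant. It is this regime that we treat.

We now describe the results. Let $X$ be a stationary, irreducible, reversible continuous time Markov chain on a finite set $V$, with stationary law $\pi$ and relaxation time $t_{\rm rel}$. Let $A$ be a nonempty increasing family of subsets of $V$, and define

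$$(0.2)\qquad R_t=\{X_s;\ 0\le s\le t\},\qquad T=\inf\{t\ge0;\ R_t\in A\}.$$

Let $m$ be a median of $T$. Let $\Gamma$ be a group of permutations of $V$, possibly trivial, that preserves the jump rates and $A$. With $H_S$ the entrance time in $S$, put

$$(0.3)\qquad t_{\rm hit}=\max_{x\in V}E_\pi[H_x],\qquad t_{\rm orb}=\max\{E_\pi[H_O];\ O\text{ an orbit of }\Gamma\}.$$

We prove in Theorem 3.1 that along any sequence of such data

$$(0.4)\qquad \frac{m}{m+t_{\rm hit}}\,\log\frac{m}{t_{\rm rel}+t_{\rm orb}}\to\infty\qquad\text{implies}\qquad \frac Tm\to1\ \text{ in probability.}$$

With $\Gamma$ trivial, this is Aldous's regime $m\gg t_{\rm hit}$. With $\Gamma$ transitive we have $t_{\rm orb}=0$, and (0.4) applies to *every* invariant increasing property with $m\ge c\,t_{\rm hit}$, provided only that $t_{\rm rel}\ll t_{\rm hit}$. On $(\mathbb Z/N\mathbb Z)^d$, $d\ge3$, it covers every translation invariant increasing property with $m\gg N^d/\log N$. Divergence in (0.4) cannot be replaced by boundedness away from zero; see Remark 3.3.

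Behind (0.4) is a theorem on random interlacements $\mathcal I^u$. Define the *influence* $I_u(x)$ of a vertex $x$ as the increase in the probability of $\{\mathcal I^u\in A\}$ caused by adding one independent trajectory conditioned to visit $x$. Let $1/g$ be the smallest capacity of a vertex. Theorem 2.1 shows that if

$$(0.5)\qquad \mathbb P[\mathcal I^u\in A]\ge\varepsilon\qquad\text{and}\qquad\mathbb P[\mathcal I^{(1+\varepsilon)u}\in A]\le1-\varepsilon,$$

then for some level $b\in[u,(1+\varepsilon)u]$ and some vertex $x$,

$$(0.6)\qquad I_b(x)\ge\exp\{-C(\varepsilon)(1+g/u)\}.$$

The constant depends on $\varepsilon$ alone. No assumption is made on the graph.

We then return to cylinders. Let $G_N$ be finite connected graphs with $|G_N|\to\infty$ and degrees at most $d_0$. Assume that for some $c_0>0$ and $\alpha>1$ their balls satisfy

$$(0.7)\qquad |B(y,\rho)|\ge c_0\rho^\alpha\qquad\text{for }y\in G_N,\ 1\le\rho\le{\rm diam}(G_N).$$

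Tori and boxes of dimension at least two, binary trees, expanders, and the graphs of the Sierpinski gasket and carpet are examples. Fix $\beta>0$ and integers $1\le h_N\le|G_N|^{1-\beta}$. Let $T_N^h$ be the first time at which, for some $z$, the trace of simple random walk in $G_N\times[z,z+h_N)$ separates the two ends of $G_N\times\mathbb Z$. Theorem 5.1 provides deterministic numbers $u_N$, defined by an interlacement problem in a slab, such that

$$(0.8)\qquad \frac{T^h_N}{2(\bar d_N+2)\,u_N^2|G_N|^2}\quad\text{converges in law to }\zeta(1),$$

where $\bar d_N$ is the average degree of $G_N$. The height restriction matters. For the unrestricted disconnection time $T_N\le T_N^h$ over a general base we obtain only the upper bound, and we do not identify $u_N$ with a percolation threshold; see Remark 5.2.

Let us outline the proof of (0.6). Hypercontractivity is not available for a Poisson cloud of trajectories, since a single rare trajectory may decide an event. Bourgain's theorem [4] says that a coarse threshold always arises in some such way: a bounded family of trajectories boosts the probability of the event. We show that the Markov property forbids this when influences are small. Follow one of these trajectories until its effect first exceeds $t$. Another trajectory of the cloud may pass through the current vertex and continue in its place. Hence the expected effect of the finished trajectory is still only of order $t$, and families with effect $t$ must be about $1/t$ times more numerous than the original ones. Each dyadic value of $t$ then makes its own contribution to the derivative of the probability, and the total is too large. The count is in the spirit of multilevel splitting and of Stein's converse to the maximal inequality [19].

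Section 1 sets up the notation and collects some tools. Section 2 proves (0.6). In Section 3 we compare the range of one long path with that of independent short paths, and deduce (0.4). Section 4 gives a priori bounds on $u_N$, and Section 5 proves (0.8).

Positive constants $c,C$ may change from line to line. They depend only on $\varepsilon$ in Section 2, and only on $d_0,c_0,\alpha,\beta$ in Sections 4 and 5, unless further dependence is displayed.

**1. Notation and some useful properties.** Let $V$ be a finite set, equipped with a Markov chain that is almost surely killed after finitely many steps. Its law when started at $x$ is a probability $P_x$ on the countable set $W$ of finite paths. We fix a finite measure $\mu$ on $V$ and set $\nu=\sum_x\mu(x)P_x$. Let $W_x$ be the set of paths visiting $x$. We assume that $\nu(W_x)>0$ for all $x$, and define

$$(1.1)\qquad {\rm cap}(x)=\nu(W_x),\qquad g=\max_{x}\frac1{{\rm cap}(x)},\qquad \nu_x=\nu(\,\cdot\mid W_x).$$

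Under $\nu_x$, the part of the path that starts at the first visit to $x$ has law $P_x$.

Let $\omega$ be a Poisson process on $W\times(0,\infty)$ with intensity $\nu\otimes du$. The second coordinate of a point is its *level*. We write $\omega_u$ for the points of level at most $u$, and $\mathcal I^u$ for the union of the ranges of their paths. The trace on a finite set $V$ of random interlacements on any transient weighted graph has this form: take the chain of successive visits to $V$, and let $\mu$ be the equilibrium measure of $V$.

A *tuple* is a finite sequence $\mathbf w$ of paths, and a *subtuple* is obtained by deleting entries. The empty tuple is allowed. When a path or a tuple appears in place of a set, it stands for the union of the ranges. We abbreviate $F(S\cup S')$ to $F(S,S')$.

Given an increasing family $A$ of subsets of $V$, we set

$$(1.2)\qquad \Phi_u(S)=\mathbb P[S\cup\mathcal I^u\in A],\qquad \Phi(u)=\Phi_u(\varnothing),\qquad I_u(x)=\int(\Phi_u(w)-\Phi(u))\,\nu_x(dw).$$

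We call $S$ *pivotal* for a configuration with trace $\mathcal I$ if $\mathcal I\notin A$ and $S\cup\mathcal I\in A$. The function $\Phi$ is smooth, and

$$(1.3)\qquad \Phi'(u)=\int(\Phi_u(w)-\Phi(u))\,\nu(dw).$$

We use Harris's inequality for Poisson processes and the Mecke formula; see [14] for both. The latter states that, for $f\ge0$,

$$(1.4)\qquad \mathbb E\sum_{\mathbf z\subseteq\omega,\ |\mathbf z|=j}f(\mathbf z,\omega-\mathbf z)=\frac1{j!}\int\mathbb E[f(\mathbf z,\omega)]\,(\nu\otimes du)^{\otimes j}(d\mathbf z).$$

The first lemma says that a few points taken from an independent copy cannot make a rare event likely.

LEMMA 1.1. *Let $\omega'$ be an independent copy of $\omega_b$. Let $\mathbf z(\omega')\subseteq\omega'$ be a measurably chosen set of at most $k$ points. For every event $B$,*

$$(1.5)\qquad \mathbb P[\omega_b+\mathbf z(\omega')\in B]\le2^{k/2}\,\mathbb P[\omega_b\in B]^{1/2}.$$

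PROOF. Put $\chi(\mathbf y)=\mathbb P[\mathbf z(\omega'+\mathbf y)=\mathbf y]$ and $Z(\omega_b)=\sum_{\mathbf y\subseteq\omega_b}\chi(\mathbf y)$. By (1.4), $Z$ is the density of the law of $\omega_b+\mathbf z(\omega')$ with respect to that of $\omega_b$. Hence $\mathbb E[Z^2]=\mathbb E[Z(\omega_b+\mathbf z(\omega'))]$. For a fixed finite set $\mathbf y$, (1.4) also gives

$$\mathbb E\sum_{\mathbf y'\subseteq\omega_b}\chi(\mathbf y+\mathbf y')=\mathbb P[\mathbf y\subseteq\mathbf z(\omega'+\mathbf y)]\le1.$$

Summing over the subsets $\mathbf y$ of $\mathbf z(\omega')$ yields $\mathbb E[Z^2]\le2^k$. The Cauchy–Schwarz inequality concludes the proof. $\square$

The next lemma expresses that a trajectory of the cloud can take over from a walk located at $x$. For $0\le v<b$ we write

$$(1.6)\qquad F(S)=\Phi_b(S)-\Phi(b),\qquad F^v(S)=\mathbb P[S\cup\mathcal I^v\in A,\ \mathcal I^b\notin A],\qquad\kappa=1-e^{-(b-v)/g}.$$

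Both $F$ and $F^v$ are increasing in $S$.

LEMMA 1.2. *For $S\subseteq V$ and $x\in V$,*

$$(1.7)\qquad \int F^v(S,w)\,P_x(dw)\le I_b(x)+F(S)/\kappa,$$

$$(1.8)\qquad \int F(S,w)\,P_x(dw)\le I_b(x)+\sqrt{2F(S)}/\kappa,$$

$$(1.9)\qquad \int\Phi_v(w)\,P_x(dw)\le\int\Phi_v(w)\,\nu_x(dw)\le\Phi(b)/\kappa.$$

PROOF. A path with law $\nu_x$ contains a path with law $P_x$, so it suffices to bound the integrals against $\nu_x$.

Take three independent objects: a copy $\widetilde\omega$ of $\omega$, a path $w$ with law $\nu_x$, and a level $\lambda$ such that $\lambda-v$ is exponential with rate ${\rm cap}(x)$. Delete from $\widetilde\omega$ its points in $W_x\times(v,\lambda]$ and add $(w,\lambda)$. The result has the law of $\omega$. The event $\{\lambda\le b\}$ has probability at least $\kappa$, and on it

$$\widetilde{\mathcal I}^v\cup w\subseteq\mathcal I^b\subseteq\widetilde{\mathcal I}^b\cup w.$$

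This gives (1.9). Suppose in addition that $S\cup w\cup\widetilde{\mathcal I}^v\in A$, that $\widetilde{\mathcal I}^b\notin A$, and that $w$ is not pivotal for $\widetilde\omega_b$. Then $S$ is pivotal for $\omega_b$. This gives (1.7).

For (1.8), use Lemma 1.1 with $k=1$. Let $\mathbf z(\omega')$ be the lowest point of $\omega'$ whose path visits $x$, if there is one, and let $B$ be the event that $S$ is pivotal. The left side of (1.5) is at least $\kappa\big(\int F(S,w)\,\nu_x(dw)-I_b(x)\big)$, and the right side equals $\sqrt{2F(S)}$. $\square$

Finally we recall Bourgain's theorem [4], in its form for general product spaces; see Section 10.5 of [17]. Given $D,\theta>0$, there are $k\ge1$ and $\eta\in(0,1)$ with the following property. If $f$ is a $\{0,1\}$-valued function of i.i.d. variables $\xi_1,\dots,\xi_n$ with finitely many values, and if $\sum_iE[{\rm Var}_{\xi_i}f]\le D$ and ${\rm Var}f\ge\theta$, then

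$$(1.10)\qquad P\big[\text{there is }J\text{ with }|J|\le k\text{ and }|E[f\mid\xi_J]-E[f]|\ge\eta\big]\ge\eta.$$

The statement in [17] uses a fixed lower bound on the variance. The general case follows by applying it to the maximum or the minimum of boundedly many independent copies of $f$.

LEMMA 1.3. *Given $D,\theta>0$, there are $k\ge1$ and $\eta\in(0,1)$ such that the following holds. If $u\Phi'(u)\le D$ and $\Phi(u)(1-\Phi(u))\ge\theta$, then with probability at least $\eta$ the process $\omega_u$ contains a tuple $\mathbf w$ of at most $k$ paths with $\Phi_u(\mathbf w)\ge\Phi(u)+\eta$.*

PROOF. Let $\xi_i$ be the union of the ranges of the paths with level in $((i-1)u/n,iu/n]$, and let $f=1\{\mathcal I^u\in A\}$. By monotonicity,

$$\sum_iE[{\rm Var}_{\xi_i}f]\le n\big(\Phi(u)-\Phi(u-u/n)\big),$$

which is at most $2D$ for large $n$. Moreover $E[f\mid\xi_J]$ lies between $\Phi(u-ku/n)$ and $\Phi_u(\bigcup_{i\in J}\xi_i)$ when $|J|\le k$. So for large $n$ the deviation in (1.10) must be upward. With probability tending to one, each of the $n$ intervals contains at most one level. Let $n\to\infty$. $\square$

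**2. Influences and coarse thresholds.** This section proves the main estimate of the article.

THEOREM 2.1. *For every $\varepsilon\in(0,\frac12]$ there is $C(\varepsilon)<\infty$ with the following property. In the setting of Section 1, if $u>0$, $\Phi(u)\ge\varepsilon$ and $\Phi((1+\varepsilon)u)\le1-\varepsilon$, then there exist $b\in[u,(1+\varepsilon)u]$ and $x\in V$ with*

$$(2.1)\qquad u\,\Phi'(b)\le C(\varepsilon)\qquad\text{and}\qquad I_b(x)\ge\exp\{-C(\varepsilon)(1+g/u)\}.$$

PROOF. Multiplying $\nu$ by $u$, we may assume that $u=1$. We first choose the level $b$.

Let $u_0$ maximize $\Phi(v)-2v/\varepsilon$ over $v\ge1$. Then $u_0\le1+\varepsilon/2$, and

$$(2.2)\qquad \Phi(u_0+v)\le\Phi(u_0)+2v/\varepsilon\qquad\text{for }v\ge0.$$

Lemma 1.3 applies at $u_0$, with $k$ and $\eta$ depending only on $\varepsilon$. Set $\delta=\varepsilon\eta/(24k)$. By the mean value theorem we can pick, for $1\le i\le k$,

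$$u_i\in[u_0+(3i-1)\delta,\ u_0+3i\delta]\qquad\text{with }\Phi'(u_i)\le1/\delta.$$

Then $u_k\le1+\varepsilon$, and (2.2) gives $\Phi(u_k)\le\Phi(u_0)+\eta/4$.

Call a tuple of length $j\le k$ a *candidate* if

$$\Phi_{u_{k-j}}(\mathbf w)\ge\Phi(u_0)+\eta\,\frac{k+j}{2k}.$$

The tuples of Lemma 1.3 are candidates, and the empty tuple is not. So there is $j_0\in\{1,\dots,k\}$ such that, with probability at least $\eta/k$, the process $\omega_{u_0}$ contains a candidate of length $j_0$ with no proper subtuple that is a candidate.

Set $a=u_{k-j_0}$ and $b=u_{k-j_0+1}$, so that $b-a\ge2\delta$ and $\Phi'(b)\le1/\delta$. These minimal candidates belong to the set $\mathcal B$ of $j_0$-tuples satisfying

$$(2.3)\qquad \Phi_a(\mathbf w)-\Phi_b(\mathbf w')\ge\frac\eta{2k}\qquad\text{for every proper subtuple }\mathbf w'\text{ of }\mathbf w.$$

Call the points of $\omega$ with level in $(a,a+\delta]$ the *layer*. Their paths are distributed as a thinning of those of $\omega_{u_0}$ with retention probability $\delta/u_0$. Hence

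$$(2.4)\qquad \mathbb P[\text{the layer contains a tuple of }\mathcal B]\ge(\eta/k)(\delta/2)^k.$$

From now on we use the notation (1.6) with $v=a+\delta$. Note that $\kappa\ge\delta/(1+g)$. We assume that

$$(2.5)\qquad \max_xI_b(x)\le\iota:=\exp\{-C_0(1+g)\},$$

and derive a contradiction when $C_0$ is large enough in terms of $\varepsilon$.

Define $t_0=\iota$ and $t_j=t_{j-1}^{1/30}$ for $1\le j\le k$. Taking $C_0$ large makes $t_k$ smaller than any prescribed constant multiple of $\kappa$. Let $\mathcal H_j$ be the set of $j$-tuples such that

$$(2.6)\qquad F(\mathbf w)\ge t_j,\qquad F(\mathbf w')\le t_{j-1}\ \text{ for every proper subtuple }\mathbf w'.$$

The proof rests on three lemmas. The first says that such tuples carry a definite share of the boost.

LEMMA 2.2. *For some $j\in\{1,\dots,k\}$,*

$$(2.7)\qquad \int_{\mathcal H_j}F^v\,d\nu^{\otimes j}\ge c.$$

PROOF. By (2.3), each $\mathbf w\in\mathcal B$ has $F(\mathbf w)\ge\eta/(2k)\ge t_k$. Choose, by a fixed rule, a shortest nonempty subtuple $\mathbf w^*$ with $F(\mathbf w^*)\ge t_{|\mathbf w^*|}$. It belongs to $\mathcal H_{|\mathbf w^*|}$.

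Among the tuples of $\mathcal B$ in the layer, *select* the one whose levels have the smallest sum. Let $\mathcal E$ be the event that a tuple $\mathbf w$ is selected, that $\mathbf w\cup\mathcal I^a\in A$, and that the trace of $\omega_b-\mathbf w^*$ is not in $A$.

We compute $\mathbb P[\mathcal E]$ by (1.4). For a fixed tuple $\mathbf w\in\mathcal B$ with levels in $(a,a+\delta]$, let $\mathcal S$ be the event that $\mathbf w$ is selected in $\omega+\mathbf w$. It is a decreasing event, and it is independent of $\omega_a$. By Harris's inequality and (2.3),

$$\mathbb P[\mathcal S,\ \mathbf w\cup\mathcal I^a\in A,\ (\mathbf w-\mathbf w^*)\cup\mathcal I^b\notin A]\ge\mathbb P[\mathcal S]\big(\Phi_a(\mathbf w)-\Phi_b(\mathbf w-\mathbf w^*)\big)\ge\frac\eta{2k}\,\mathbb P[\mathcal S].$$

Integrating over $\mathbf w$ and using (2.4), we find $\mathbb P[\mathcal E]\ge c$.

On $\mathcal E$, we have $\mathcal I^v\in A$, and the layer contains a tuple of some $\mathcal H_j$ whose removal from $\omega_b$ leaves a trace outside $A$. By (1.4),

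$$\mathbb P[\mathcal E]\le\sum_{j=1}^k\frac{\delta^j}{j!}\int_{\mathcal H_j}F^v\,d\nu^{\otimes j}.$$

The claim follows. $\square$

We fix this $j$ and write $s=t_{j-1}$ and $\tau=s^{1/15}$, so that $\iota\le s<\tau<t_j$. Let $\mathcal M$ be the set of $j$-tuples with

$$(2.8)\qquad F(\mathbf w)\ge\tau,\qquad F(\mathbf w')\le\tau^5\ \text{ for every proper subtuple }\mathbf w'.$$

The second lemma is the splitting step.

LEMMA 2.3. *For $\tau<t<t_j$,*

$$(2.9)\qquad \nu^{\otimes j}(\mathcal M\cap\{F>t\})\ge c\,\kappa/t.$$

PROOF. Fix a $(j-1)$-tuple $\mathbf v$ with $F(\mathbf v)\le s$. On $W$, define the stopping time

$$\sigma=\inf\{n\ge0;\ F(\mathbf v,w[0,n])>t\}.$$

Let $B_{\mathbf v}$ be the set of paths $w$ such that $\sigma<\infty$ and $F(\mathbf y,w[0,\sigma])\le s$ for every proper subtuple $\mathbf y$ of $\mathbf v$. This event is determined at time $\sigma$. It contains every $w$ with $(\mathbf v,w)\in\mathcal H_j$.

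The set $S=\mathbf v\cup w[0,\sigma-1]$ satisfies $F(S)\le t$; when $\sigma=0$ this holds because $s\le t$. The strong Markov property and (1.7), with $x=w(\sigma)$, give

$$(2.10)\qquad \int_{B_{\mathbf v}}F^v(\mathbf v,w)\,\nu(dw)\le(\iota+t/\kappa)\,\nu(B_{\mathbf v})\le\frac{2t}\kappa\,\nu(B_{\mathbf v}).$$

Next let $\mathbf y$ be a proper subtuple of $\mathbf v$. On $B_{\mathbf v}$, (1.8) bounds the conditional expectation of $F(\mathbf y,w)$, given the path up to time $\sigma$, by $3\sqrt s/\kappa$. So the conditional probability that $F(\mathbf y,w)>s^{1/3}=\tau^5$ for some such $\mathbf y$ is at most $3\cdot2^ks^{1/6}/\kappa$. This is at most $\frac12$ when $C_0$ is large.

For the remaining paths of $B_{\mathbf v}$ we have $(\mathbf v,w)\in\mathcal M$ and $F(\mathbf v,w)>t$. Therefore

$$\nu(B_{\mathbf v})\le2\,\nu\big(w;\ (\mathbf v,w)\in\mathcal M,\ F(\mathbf v,w)>t\big).$$

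Insert this in (2.10), integrate over $\mathbf v$, and use (2.7). $\square$

The third lemma says that the tuples of $\mathcal M$ contribute to the derivative with little overlap.

LEMMA 2.4.

$$(2.11)\qquad \int_{\mathcal M}F\,d\nu^{\otimes j}\le2\,k!\;\Phi'(b).$$

PROOF. Let $\mathbf y$ be a nonempty tuple of length less than $j$ with $F(\mathbf y)\le\tau^5$. Let $q(\mathbf y)$ be the probability that $\omega_b$ contains a tuple $\mathbf z$ with $(\mathbf y,\mathbf z)\in\mathcal M$. For each such $\mathbf z$, the probability that $\mathbf y$ is pivotal for an independent copy of $\omega_b$ with $\mathbf z$ added equals $F(\mathbf y,\mathbf z)-F(\mathbf z)\ge\tau/2$.

Apply Lemma 1.1, choosing one such $\mathbf z$ when possible and the empty set otherwise. It yields $q(\mathbf y)\tau/2\le2^{k/2}F(\mathbf y)^{1/2}$. Thus, for large $C_0$,

$$(2.12)\qquad q(\mathbf y)\le2^{1+k/2}\tau^{3/2}\le2^{-k}\tau/4.$$

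By (1.3), $\Phi'(b)=\int\mathbb P[w\text{ is pivotal for }\omega_b]\,\nu(dw)$. Restrict to the event that $\omega_b$ contains exactly one set $\mathbf v$ of $j-1$ points with $(\mathbf v,w)\in\mathcal M$. Since $b\ge1$, (1.4) gives

$$\Phi'(b)\ge\frac1{k!}\int_{\mathcal M}\mathbb P[w\text{ is pivotal for }\omega_b+\mathbf v,\text{ and }\mathbf v\text{ is the only such set in }\omega_b+\mathbf v]\,d\nu^{\otimes j}(\mathbf v,w).$$

The first event inside the probability has probability $F(\mathbf v,w)-F(\mathbf v)\ge F(\mathbf v,w)-\tau^5$. A competitor of $\mathbf v$ consists of a proper subtuple $\mathbf v'$ of $\mathbf v$ together with points of $\omega_b$. By (2.12) with $\mathbf y=(\mathbf v',w)$, a competitor exists with probability at most $\tau/4$. Since $F\ge\tau$ on $\mathcal M$, the integrand is at least $F(\mathbf v,w)/2$. $\square$

We can now conclude. Integrating (2.9) over $t$ gives

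$$\int_{\mathcal M}F\,d\nu^{\otimes j}\ge c\,\kappa\log\frac{t_j}\tau=\frac{c\,\kappa}{30}\log\frac1s\ge c\,\frac{\delta}{1+g}\,30^{-k}\,C_0(1+g).$$

By (2.11), the left side is at most $2\,k!/\delta$. This bounds $C_0$ in terms of $\varepsilon$. Hence (2.5) fails for large $C_0$, and Theorem 2.1 is proved. $\square$

REMARK 2.5. The criterion has a converse. Consider a sequence of models and levels $u_N$ with $\Phi(u_N)=\frac12$ and $g/u_N$ bounded. Then the threshold is sharp, meaning that $\Phi(\lambda u_N)\to1\{\lambda>1\}$ for $\lambda\ne1$, if and only if $\max_xI_{\lambda u_N}(x)\to0$ locally uniformly in $\lambda\in(0,\infty)\setminus\{1\}$. Sufficiency follows from Theorem 2.1. Necessity follows from (1.9) when $\lambda<1$, and from $I_u\le1-\Phi(u)$ when $\lambda>1$.

**3. Splicing and the range of a reversible chain.** We use the notation (0.2) and (0.3).

THEOREM 3.1. *Consider a sequence of stationary reversible chains, with nonempty increasing families $A$ and symmetry groups $\Gamma$. If*

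$$(3.1)\qquad \frac{m}{m+t_{\rm hit}}\,\log\frac m{t_{\rm rel}+t_{\rm orb}}\to\infty,$$

*then $T/m\to1$ in probability.*

Let $p_t$ be the transition kernel, and let $0=\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of minus the generator. We use two classical identities (Chapters 2 and 3 of [3]):

$$(3.2)\qquad \int_0^\infty(p_t(x,x)-\pi(x))\,dt=\pi(x)E_\pi[H_x],\qquad \sum_{i\ge2}\frac1{\lambda_i}=\sum_x\pi(x)E_\pi[H_x].$$

The integrand in the first is nonnegative. The second shows that

$$(3.3)\qquad \Sigma:=\sum_{i\ge2}\lambda_i^{-2}\le t_{\rm rel}\,t_{\rm hit}.$$

It is easy to find almost independent short paths inside a long one. The opposite comparison requires gluing short paths together. A local version of this problem on $\mathbb Z^d$ is treated in [10]. On a finite state space one can splice at intersection points.

LEMMA 3.2. *Let $\mathcal U$ be the union of the ranges of $n$ independent stationary paths with total duration $t$. For $\delta>0$, with $R_s=\varnothing$ when $s<0$,*

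$$(3.4)\qquad P[R_{t-2n\delta}\in A]-n\sqrt\Sigma/\delta\le P[\mathcal U\in A]\le P[R_{t+n\delta}\in A]+n\sqrt\Sigma/\delta.$$

PROOF. The $\chi^2$-distance between the law of $(X_0,X_\delta)$ and $\pi\otimes\pi$ is $\sum_{i\ge2}e^{-2\lambda_i\delta}\le\Sigma/\delta^2$. Leaving gaps of length $\delta$ between consecutive pieces of one path gives the upper bound.

For the lower bound we replace two of the paths, $X$ and $X'$ with durations $t_1$ and $t_2$, by a single path of duration $t_1+t_2-2\delta$, and then iterate. If $t_1\wedge t_2<2\delta$, it suffices to discard the shorter path. Otherwise define

$$J=\frac1{\delta^2}\int_0^\delta\!\!\int_0^\delta\frac{1\{X_{t_1-s}=X'_{s'}\}}{\pi(X'_{s'})}\,ds\,ds'.$$

For fixed $(s,s')$ the integrand is a probability density. Under the law it defines, $X[0,t_1-s]$ followed by $X'[s',t_2]$ is a stationary path, of duration at least $t_1+t_2-2\delta$. So under the law with density $J$, the union of the two ranges contains the range of a stationary path of duration $t_1+t_2-2\delta$.

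By reversibility, the product of the integrands at $(s,s')$ and $(r,r')$ has expectation ${\rm tr}\,p_{|s-r|+|s'-r'|}$. Hence

$${\rm Var}\,J=\delta^{-4}\sum_{i\ge2}\Big(\int_0^\delta\!\!\int_0^\delta e^{-\lambda_i|s-r|}\,ds\,dr\Big)^2\le4\Sigma/\delta^2.$$

Weighting by $J$ therefore changes probabilities by at most $\sqrt\Sigma/\delta$. $\square$

PROOF OF THEOREM 3.1. Set $K=m/(t_{\rm rel}+t_{\rm orb})$. By (3.1), $K\to\infty$ and $t_{\rm hit}=o(m\log K)$. By (3.3), eventually $\sqrt\Sigma\le mK^{-2/5}$.

Put $\ell=mK^{-1/10}$. Let $\nu$ be $1/\ell$ times the law of the stationary chain killed at rate $1/\ell$. The sequences of visited vertices fit the setting of Section 1, but we also keep track of holding times.

For $u\in[m/4,2m]$, with probability tending to one, $\omega_u$ consists of at most $3K^{1/10}$ paths with total duration $u+o(m)$. Condition on the durations and apply Lemma 3.2 with $\delta=mK^{-1/5}$. For each $\varepsilon>0$ we obtain, uniformly in such $u$,

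$$(3.5)\qquad P[T\le u-\varepsilon m]-o(1)\le\Phi(u)\le P[T\le u+\varepsilon m]+o(1).$$

We now bound $g$ and the influences. Let $L_S$ be the time a path spends in $S$. Then $\int L_S\,d\nu=\pi(S)$. The strong Markov property and (3.2) give

$$(3.6)\qquad \frac1{{\rm cap}(x)}=\frac1{\pi(x)}\int_0^\infty e^{-t/\ell}p_t(x,x)\,dt\le\ell+t_{\rm hit}.$$

Fix $b$ and let $F(w)=\Phi_b(w)-\Phi(b)$. Under $\nu_x$, a path consists of an initial part, a geometric number of i.i.d. loops at $x$, and a final part. Given the number of loops, the range and $L_x$ are independent. The conditional means of $F$ and of $L_x$ both increase with this number. So $F$ and $L_x$ are positively correlated under $\nu_x$, that is,

$$\pi(x)\,I_b(x)\le\int F\,L_x\,d\nu.$$

Sum this over the orbit $O$ of $x$, on which $I_b$ is constant. By the Cauchy–Schwarz inequality, $F^2\le F$ and (1.3),

$$I_b(x)^2\le\frac{\Phi'(b)}{\pi(O)^2}\int L_O^2\,d\nu=\frac{2\Phi'(b)}{\pi(O)^2}\int_0^\infty e^{-t/\ell}P[X_0\in O,X_t\in O]\,dt.$$

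The projection of $X$ on the set of orbits is a reversible Markov chain. Applying (3.2) to it yields

$$(3.7)\qquad I_b(x)^2\le2\Phi'(b)(\ell+t_{\rm orb})\le4m\,\Phi'(b)\,K^{-1/10}.$$

Suppose that (0.5) holds for a fixed $\varepsilon$ and some $u\in[m/4,2m]$. Theorem 2.1, (3.6) and (3.7) then give

$$\exp\{-C(\varepsilon)(1+t_{\rm hit}/m)\}\le C(\varepsilon)K^{-1/20}.$$

By (3.1), this is eventually impossible.

Now fix $\varepsilon\in(0,\frac14)$. By (3.5), $\limsup\Phi((1-2\varepsilon)m)\le\frac12\le\liminf\Phi((1+\varepsilon)m)$. Since (0.5) eventually fails for each fixed value of its parameter, $\Phi((1-3\varepsilon)m)\to0$ and $\Phi((1+2\varepsilon)m)\to1$. One more use of (3.5) completes the proof. $\square$

REMARK 3.3. (1) Condition (3.1) is optimal, even for transitive chains. Take $n$ blocks of $M$ vertices each. At rate $1$ the chain jumps to a uniform vertex, and at rate $M$ it jumps to a uniform vertex of its current block. Then $t_{\rm rel}=1$, and $t_{\rm hit}$ is of order $n$ by (3.2).

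Set $m_0=n/\log n$ and $L=\log m_0$. Let $A$ consist of the sets that contain a fraction at least $1-e^{-L}$ of some block. As $M\to\infty$, $T$ converges to the first time $T'$ at which the time spent in some block reaches $L$. We may therefore choose $M=M_n$ so large that it suffices to study $T'$.

Each sojourn between two jumps of the first kind lasts longer than $L$ with probability $1/m_0$. So $\liminf P[T'\le sm_0]\ge1-e^{-s}$ for every $s>0$. A union bound over a block and $j$ of the first $3sm_0$ sojourns gives

$$P[T'\le sm_0]\le o(1)+n\sum_{j\ge1}\frac{(3s/\log n)^j}{j!}\,e^{-L}\sum_{i<j}\frac{L^i}{i!}\le o(1)+e\,(e^{3s}-1).$$

Thus the median is of order $m_0$, the expression in (3.1) is of order one, and $T$ is not concentrated.

(2) As a percolative example, consider vertex-transitive graphs of bounded degree with $n$ vertices, $t_{\rm hit}=O(n)$ and $t_{\rm rel}\le n^{1-\varepsilon}$. Let $T$ be the first time at which all components of the vacant set have at most $k_n$ vertices. For any choice of $k_n$, Theorem 3.1 shows that $T$ is concentrated whenever its median is much larger than $n/\log n$.

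**4. Random interlacements in a slab.** Let $G=G_N$ satisfy (0.7), and write $n=|G|$. We work with the continuous time walk $(Y,Z)$ on $G\times\mathbb Z$ that crosses each edge at rate one. Its two components are independent, and the uniform law on $G$ is stationary for $Y$.

With $\mathcal E(f)$ the sum of $(f(y)-f(y'))^2$ over the edges of $G$, one has $|f(y)-f(y')|^2\le d(y,y')\,\mathcal E(f)$. So the relaxation time of $Y$ is at most $n\,{\rm diam}(G)\le Cn^{1+1/\alpha}$. We fix $\gamma\in(0,\beta)$ with $2-5\gamma>1+1/\alpha$, and set

$$(4.1)\qquad r=\lceil n^{1-\gamma}\rceil,\qquad Q=G\times[0,2r],\qquad U=G\times(-2r,4r).$$

We apply Section 1 with $V=Q$ and the chain of successive visits to $Q$ before the exit from $U$. For $\mu$ we take the equilibrium measure of $Q$ relative to $U$. It gives mass $1/(2r)$ to each vertex of the two faces $G\times\{0\}$ and $G\times\{2r\}$. Then ${\rm cap}(x)=1/g_U(x,x)$, where $g_U$ is the Green function of the continuous time walk killed outside $U$.

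Let $A$ be the family of sets $S\subseteq Q$ such that $S\cap(G\times[z,z+h_N))$ separates the ends of the cylinder for some $z\in[0,r)$. We define $u_N$ as the unique solution of

$$(4.2)\qquad \Phi(u_N)=\frac r{u_Nn}.$$

LEMMA 4.1. *Let $\theta=\frac12+\frac\alpha{1+\alpha}>1$. For $x\in U$ and $S\subseteq U$,*

$$(4.3)\qquad \sum_{x'\in S}g_U(x,x')\le C|S|^{1/\theta}+C|S|\,r/n.$$

*In particular $g\le C$.*

PROOF. Let $p_t$ be the heat kernel of $Y$, and let $f=p_t(y,\cdot)$. The spectral decomposition gives $\mathcal E(f)\le p_t(y,y)/t$. Some vertex of $B(y,\rho)$ has $f\le1/|B(y,\rho)|$. Hence

$$p_t(y,y)\le|B(y,\rho)|^{-1}+\big(\rho\,p_t(y,y)/t\big)^{1/2},\qquad\text{and so}\qquad p_t(y,y)\le\frac2{|B(y,\rho)|}+\frac\rho t.$$

Taking $\rho=t^{1/(1+\alpha)}$ gives $\max p_t\le Ct^{-\alpha/(1+\alpha)}+2/n$ for $t\ge1$. The kernel of $Z$ killed outside $(-2r,4r)$ is at most $Ct^{-1/2}$, and its time integral is at most $Cr$. The left side of (4.3) is therefore at most $\int_0^\infty(1\wedge C|S|t^{-\theta})\,dt+C|S|r/n$. $\square$

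The lower bound in the next proposition is just what (2.1) requires.

PROPOSITION 4.2. *For large $N$, $u_N\le C\log n$. Moreover $u_N\log n\to\infty$.*

PROOF. The level $G\times\{0\}$ is contained in $\mathcal I^u$ with probability at least $1-ne^{-u/g}$. This gives the upper bound.

For the lower bound, fix $\Lambda>0$ and let $u=\Lambda/\log n$ and $a=\sqrt{2u}$. Let $\varphi$ be the centered Gaussian field with covariance $g_U$, equal to zero outside $U$, and put $\psi=\varphi-a$. We use the domination of Lupu [16] and Zhai ([24], Theorem 3.1). It states that the local times of the walk on a finite network, stopped when its local time at the root reaches $u$, are stochastically dominated by $\frac12(\varphi+\sqrt{2u})_+^2$, where $\varphi$ is the free field pinned at the root.

Collapse $U^c$ to the root and change the sign of $\varphi$. Then $Q\setminus\mathcal I^u$ stochastically dominates $\{\psi\ge0\}\cap Q$. Hence

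$$(4.4)\qquad \Phi(u)\le P[\mathcal D],\qquad\text{where }\mathcal D=\{\text{no path in }\{\psi\ge0\}\cap Q\text{ joins the two faces}\}.$$

We bound $P[\mathcal D]$ by the exploration argument of Bricmont, Lebowitz and Maes [5], combined with an estimate of the overshoot below the level $a$. On $\mathbb Z^d$, percolation of the field above a positive level was obtained by other means in [8].

Let $\mathcal G$ be the $\sigma$-field generated by the signs of $\psi$. We claim that for large $n$, outside a $\mathcal G$-measurable event of probability at most $4n^{-3}$,

$$(4.5)\qquad E[\,|\psi_x|\mid\mathcal G]\ge2a\qquad\text{for all }x\in Q.$$

Set $B=c_1/a$, with $c_1$ chosen below. Condition on $\mathcal G$ and on the field off $x$, and suppose that $|\psi|\le B$ at all neighbors of $x$. The density of $|\psi_x|$ then varies by a bounded factor on $[0,2/B]$, so its mean is at least $c_2/B$. We take $c_1=c_2/4$. To prove (4.5), it now suffices to show that the neighbors of $x$ satisfy this bound with conditional probability at least $\frac12$ given $\mathcal G$.

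Let $\mathcal N$ be the event that $|\psi|>B/2$ throughout some connected subset of $U$ with $s$ vertices. For fixed $s$ and large $n$, (4.3) shows that any signed sum of $\varphi$ over $s$ vertices has variance at most $Cs^{1+1/\theta}$. A union bound gives

$$P[\mathcal N]\le C^s\,nr\,\exp\{-cB^2s^{1-1/\theta}\}\le n^{-3},$$

if $s=s(\Lambda)$ is fixed large enough. So $P[\mathcal N\mid\mathcal G]\le\frac14$ outside an event of probability at most $4n^{-3}$.

Off $\mathcal N$, a neighbor $y$ of $x$ with $|\psi_y|>B$ lies in a connected set $S\subseteq U$ with $|S|<s$ and $|\psi|\le B/2$ on the outer boundary of $S$. There are at most $C^s$ choices of $(y,S)$.

Fix one of them, and condition on $\mathcal G$ and on such values of $\psi$ off $S$. Then $\psi_S$ has a density proportional to $e^{-\mathcal V}$ on an orthant, where $\mathcal V$ is half the Dirichlet energy. Its Hessian is at least $s^{-2}$ times the identity. Truncation at $\pm B/2$ does not increase $\mathcal V$, so the minimizer $\psi^*$ on the orthant satisfies $|\psi^*|\le B/2$. Strong convexity, and integration by parts along the rays from $\psi^*$, give

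$$s^{-2}E|\psi_S-\psi^*|^2\le E\langle\psi_S-\psi^*,\nabla\mathcal V(\psi_S)\rangle\le s.$$

So $|\psi_y|>B$ has conditional probability at most $4s^3/B^2$, which tends to zero. This proves (4.5).

Let $\mathcal C$ be the set of vertices joined to $G\times\{0\}$ by a path in $\{\psi\ge0\}\cap Q$. Let $\mathcal K$ consist of $G\times\{0\}$, $\mathcal C$, and the neighbors of $\mathcal C$ in $Q$. The event $\{\mathcal K=K\}\cap\mathcal D$ depends only on the field in $K$.

Let $\bar\varphi$ be the average of $\varphi$ over $G\times\{3r\}$, so that ${\rm Var}\,\bar\varphi\le Cr/n$. Let $\mathsf h$ be the entrance law in $\mathcal K$ of the walk started uniformly on this level and killed outside $U$. Its mass lies between $\frac14$ and $1$. On $\mathcal D$ it is carried by $\mathcal K\setminus\mathcal C$, where $\varphi=a-|\psi|$.

Both $\mathcal D$ and $\mathsf h$ are $\mathcal G$-measurable. The Markov property of the field and (4.5) yield

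$$E[\bar\varphi\,1_{\mathcal D}]=E\Big[1_{\mathcal D}\sum_x\mathsf h(x)\big(a-E[\,|\psi_x|\mid\mathcal G]\big)\Big]\le-\frac a4P[\mathcal D]+Can^{-3}.$$

By Hölder's inequality, $|E[\bar\varphi1_{\mathcal D}]|\le C(r/n)^{1/2}P[\mathcal D]^{3/4}$. Therefore

$$\Phi(u)\le P[\mathcal D]\le C\Big(\frac r{un}\Big)^2+Cn^{-3}=o\Big(\frac r{un}\Big).$$

By (4.2), $u_N>\Lambda/\log n$ for large $N$. Since $\Lambda$ is arbitrary, the proof is complete. $\square$

We now set

$$(4.6)\qquad \ell=u_Nn,\qquad K=\lceil\ell/r\rceil,\qquad\text{so that }\ n^{\gamma/2}\le K\le n\ \text{ for large }N.$$

PROPOSITION 4.3. *For every $\varepsilon\in(0,1)$,*

$$(4.7)\qquad K\,\Phi((1-\varepsilon)u_N)\to0\qquad\text{and}\qquad K\,\Phi((1+\varepsilon)u_N)\to\infty.$$

PROOF. Take $K$ disjoint copies of $Q$ carrying independent interlacements, and consider the event that $A$ occurs in at least one copy. Its probability is $\widehat\Phi=1-(1-\Phi)^K$. By (4.2), $\widehat\Phi(u_N)\to1-e^{-1}$.

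No path visits two copies. Hence (1.3) and symmetry bound every influence at level $b$ by $g\,\widehat\Phi'(b)/K$. Suppose that (0.5) holds for this event, for some fixed $\varepsilon'$ and some $u\in[(1-\varepsilon)u_N,u_N]$. Theorem 2.1 then gives

$$\exp\{-C(\varepsilon,\varepsilon')(1+1/u_N)\}\le\frac{C(\varepsilon,\varepsilon')}{u_NK}.$$

By Proposition 4.2 the left side is $n^{-o(1)}$, while the right side is at most $n^{-\gamma/3}$. This is impossible for large $N$. It follows that $\widehat\Phi((1-\varepsilon)u_N)\to0$ and $\widehat\Phi((1+\varepsilon)u_N)\to1$, which implies (4.7). $\square$

**5. The limit law of the disconnection time.** We can now prove (0.8).

THEOREM 5.1. *Let $G_N$ be finite connected graphs of uniformly bounded degree that satisfy (0.7), with $|G_N|\to\infty$. Let $1\le h_N\le|G_N|^{1-\beta}$, and define $u_N$ by (4.2). Then, for any starting points of the walks,*

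$$(5.1)\qquad \frac{T_N^h}{2(\bar d_N+2)\,u_N^2|G_N|^2}\quad\text{converges in law to }\zeta(1).$$

PROOF. We may assume that the walk starts at height $0$. Let $\overline T$ be the analogue of $T_N^h$ in continuous time.

By Proposition 4.2, $\ell^2$ is much larger than $\log n$ times the relaxation time of $Y$. So, for fixed $s>0$, the number of jumps up to time $s\ell^2$ is $(\bar d_N+2)s\ell^2(1+o(1))$ in probability. It thus suffices to show that $\overline T/\ell^2$ converges in law to $2\zeta(1)$.

Fix $s>0$ and $\varepsilon\in(0,\frac18)$, and put $t=s\ell^2$. Let $L^z$ be the time spent by $Z$ at $z$ up to time $t$. The invariance principle for local times [6], with the law of large numbers for the holding times, shows that

$$(5.2)\qquad v\mapsto L^{\ell v}/\ell\ \text{ (linearly interpolated) converges in law, in the uniform norm, to }\tfrac12L(\cdot,2s).$$

By (0.1), the supremum of the limit is at least $\lambda$ with probability $P[2\lambda^2\zeta(1)\le s]$. The theorem therefore follows, on letting $\varepsilon\to0$, from the two claims

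$$(5.3)\qquad P\Big[\overline T\le t,\ \max_zL^z\le(1-4\varepsilon)\ell\Big]\to0,$$

$$(5.4)\qquad P\Big[\overline T>t,\ \max_zL^z\ge(1+4\varepsilon)\ell\Big]\to0.$$

Up to an event whose probability is small when $M$ is large, we may assume that $|Z|\le M\ell$ until time $t$.

As in [21], we decompose the walk into excursions. Let $Q_i$ and $U_i$ be the translates of $Q$ and $U$ by $ir$ in the vertical direction. Only $O(MK)$ values of $i$ are relevant. For each $i$, the *initial piece* is the path up to its first exit from $U_i$. It is trivial for all but at most six indices. After it come the *excursions*, each running from an entrance in $Q_i$ to the next exit from $U_i$. An excursion is *upper* or *lower* according to the face through which it enters.

We need two facts about them.

First, the excursions of $Z$ from $(i+2)r$ that reach $(i+4)r$ form a Poisson process of rate $1/(2r)$ in the local time at $(i+2)r$. At any time, their number differs by at most two from the number of upper excursions started, and from the number completed. The same holds at the lower face. Poisson tail bounds and (4.6) show that, with probability tending to one, the following holds for all relevant $i$ and both faces, with $z$ the height of the face:

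$$(5.5)\qquad \begin{aligned}&\text{if }L^z\le(1-4\varepsilon)\ell,\text{ at most }(1-3\varepsilon)\ell/(2r)\text{ excursions have started from it by time }t;\\&\text{if }L^z\ge(1+3\varepsilon)\ell,\text{ at least }(1+2\varepsilon)\ell/(2r)\text{ such excursions are complete by time }t.\end{aligned}$$

Second, consider a family of relevant indices at mutual distance at least $6$. When the walk is outside all the corresponding $U_i$, it is at distance at least $2r$ from all the corresponding $Q_i$. Except with probability $Ce^{-cn^\gamma}$, it needs time at least $r^2n^{-\gamma}$ to enter one of them. By the choice of $\gamma$, this exceeds $n^\gamma$ times the relaxation time of $Y$ when $n$ is large. Since $Y$ and $Z$ are independent, the entrance point is uniform on the face that is entered, up to an error $Ce^{-cn^\gamma}$ in total variation.

Coupling the entrance points one after another, we can therefore replace the first $K$ upper and the first $K$ lower excursions of all these $Q_i$ by independent excursions, started uniformly on the faces and independent of the initial pieces. The total error is $o(1/K)$.

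In $\omega_u$, the number of paths started from each face is Poisson with mean $un/(2r)$. So, again up to an error $o(1/K)$, the first $(1-3\varepsilon)\ell/(2r)$ independent excursions from each face leave a trace contained in a copy of $\mathcal I^{(1-2\varepsilon)u_N}$. Likewise, the first $(1+2\varepsilon)\ell/(2r)$ leave a trace containing a copy of $\mathcal I^{(1+\varepsilon)u_N}$.

We now prove (5.3). Since $h_N\le r$, the event $\{\overline T\le t\}$ implies that the trace in some $Q_i$ belongs to the translate of $A$. We use (5.5) and a union bound over $i$. The indices with a trivial initial piece contribute at most

$$CMK\big(\Phi((1-2\varepsilon)u_N)+o(1/K)\big),$$

which tends to zero by (4.7). For each of the other indices, condition on the entrance point of the initial piece in $Q_i$, if any. Apply (1.9) with $v=(1-2\varepsilon)u_N$ and $b=u_N$. The contribution is at most

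$$C(\varepsilon)\,\Phi(u_N)\log n+o(1),$$

which tends to zero by (4.2) and (4.6). This proves (5.3).

For (5.4), divide $[-M\ell,M\ell]$ into intervals of length $\eta\ell$. By (5.2), up to an event whose probability is small when $\eta$ is small, the inequality $\max_zL^z\ge(1+4\varepsilon)\ell$ implies that $L^z\ge(1+3\varepsilon)\ell$ throughout one of these intervals.

Each interval contains the heights of at least $c\eta K$ slabs $Q_i$ with $i\in6\mathbb Z$. Consider the event that in none of these slabs do the first $(1+2\varepsilon)\ell/(2r)$ excursions from the two faces realize the translate of $A$. Its probability is at most

$$\big(1-\Phi((1+\varepsilon)u_N)+o(1/K)\big)^{c\eta K}+o(1),$$

which tends to zero by (4.7). The number of intervals does not depend on $N$, so with probability tending to one this event occurs for none of them. Together with (5.5), this proves (5.4), on letting $\eta\to0$ and then $M\to\infty$. $\square$

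REMARK 5.2. (1) Since $T_N\le T_N^h$, Theorem 5.1 extends the Brownian upper bound of [21] on the tail of the disconnection time to all bases satisfying (0.7), with the normalization given by $u_N$.

(2) When $G_N=(\mathbb Z/N\mathbb Z)^d$, the cuts constructed in [21] have height at most $N$. For $h_N\ge N$, the results of [9, 15, 21] then show that $T_N$ and $T_N^h$ have the same limit law, and that $2(d+1)u_N$ converges to the critical level $u_*$ of $\mathbb Z^{d+1}$. The proof of Theorem 5.1 uses none of this.

(3) We do not know whether (5.1) holds for $T_N$ itself, with suitable $u_N$, for every sequence of bases satisfying (0.7). This would require joining vacant crossings of consecutive slabs, which a sharp threshold statement alone does not provide.

(4) Because of its reliance on (1.10), our proof gives only a weak bound on the width of the threshold window. The example of Remark 3.3 suggests that, for transitive chains with $m$ of order $t_{\rm hit}$, the relative width is always $O\big((\log(t_{\rm hit}/t_{\rm rel}))^{-1/2}\big)$. We leave this as a question.
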